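\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,esint}
\usepackage[parfill]{parskip}
\usepackage{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{Tr}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz regularity of segregated populations by reflection]{Lipschitz regularity of segregated populations with Pucci diffusion: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Quitalo's theorem that the segregated limits of a competition system with Pucci diffusion are Lipschitz across the free boundary. The distance between a limit and its mirror image satisfies a maximum principle, and one quadratic barrier then gives the estimate. The proof covers any number of populations and uses no monotonicity formula.
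\end{abstract}

\maketitle

\section{Introduction}

When $d$ species diffuse in a common habitat $\Omega\subset\rr^n$ and compete strongly, their densities tend to occupy disjoint regions. The basic stationary model, of Gause--Lotka--Volterra type, is
\begin{equation}\label{eq:linear}
\Delta u_i^\epsilon=\frac1\epsilon\,u_i^\epsilon\sum_{j\ne i}u_j^\epsilon\quad\text{in }\Omega,\qquad i=1,\dots,d,
\end{equation}
where $u_i^\epsilon\ge0$ is the density of the $i$-th species and $1/\epsilon$ is the strength of the competition.

For systems of this kind, Dancer, Hilhorst, Mimura and Peletier \cite{DHMP} connected the limit $\epsilon\to0$ with a free boundary problem. Conti, Terracini and Verzini \cite{CTV} obtained H\"older bounds independent of $\epsilon$, and Caffarelli, Karakhanyan and Lin \cite{CKL} studied the growth of the limits and the structure of their interfaces. Uniform Lipschitz bounds for many species are due to Wang and Zhang \cite{WZ} for the Dirichlet problem, and to Soave and Zilio \cite{SZ} in local form.

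Quitalo \cite{Q} replaced the Laplacian in \eqref{eq:linear} by the Pucci operator $\Mm$ and proved that the limits are still Lipschitz. That proof estimates one density from below near the free boundary by the Harnack inequality and a barrier. It estimates the other densities from above by a dichotomy on the measure of their support: one case is an iteration with a family of barriers, and the other uses the Poincar\'e inequality and the Alt--Caffarelli--Friedman monotonicity formula \cite{ACF}. A last test function gives linear growth, which is then combined with interior estimates in each phase.

Later, Caffarelli, Patrizi, Quitalo and Torres \cite{CPQT} found a simpler way to construct a Lipschitz solution of the limit problem for two species. They regularize the scalar equation for $u_1-u_2$ and carry a boundary estimate inside by comparison with translates. Casey, Mihaila, Soria-Carro and Torres-Latorre \cite{CMST} extended this approach to the parabolic case. These arguments need $d=2$ and regular boundary data, so they do not give the interior theorem of \cite{Q}.

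Our aim is to prove that theorem directly. If $u$ and $w$ are two limits, then near any point where they differ we have, after possibly exchanging them,
\[
\sum_j|u_j-w_j|=u_i-\Big(w_i-\sum_{j\ne i}w_j\Big)
\]
for some $i$. The right-hand side is a subsolution minus a supersolution, so the distance between $u$ and $w$ obeys a maximum principle. We take for $w$ the reflection of $u$ in a hyperplane. The distance vanishes on the hyperplane, and a barrier shows that it grows at most linearly away from it. The free boundary is never examined.

Both ingredients have linear ancestors. Wang and Zhang \cite{WZ} controlled $\sum_j|u_j-w_j|$ for the Laplacian by means of Kato's inequality. Closest to our Lemma \ref{lem:distance} is the uniqueness proof of Arakelyan and Bozorgnia \cite{AB}, also for the Laplacian, which applies the maximum principle to the difference above on the set $\{u_i>w_i\}$. Reflection with a quadratic barrier is the classical proof of the gradient estimate for Poisson's equation \cite[Section 3.4]{GT}. A related two-point argument replaces a monotonicity formula in the work of Ara\'ujo, Teixeira and Urbano \cite{ATU} on the infinity Laplacian. Our contribution is to observe that the comparison holds for Pucci diffusion and that reflection turns it into the interior estimate.

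Section \ref{sec:main} contains the statements. The Lipschitz theorem is proved in Sections \ref{sec:lemmas} and \ref{sec:lip}. Section \ref{sec:compact}, which is not needed for that proof, shows that limits exist without appealing to the uniform H\"older estimate of \cite{Q}. Appendix \ref{app} lists the inequalities for the Pucci operators that we use.

\section{Main results. Notation and background}\label{sec:main}

Fix $0<\lambda\le\Lambda$. For a symmetric $n\times n$ matrix $X$ let
\[
\Mm(X)=\min_{\lambda I\le A\le\Lambda I}\tr(AX),\qquad
\Mp(X)=\max_{\lambda I\le A\le\Lambda I}\tr(AX),
\]
and write $\mathcal M^\pm(v)=\mathcal M^\pm(D^2v)$ for a function $v$. By a \emph{solution} in an open set $\Omega$ we mean a continuous viscosity solution $u^\epsilon=(u_1^\epsilon,\dots,u_d^\epsilon)$ of
\begin{equation}\label{eq:system}
\Mm(u_i^\epsilon)=\frac1\epsilon\,u_i^\epsilon\sum_{j\ne i}u_j^\epsilon,\qquad u_i^\epsilon\ge0,\qquad i=1,\dots,d.
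\end{equation}
No boundary condition is imposed. A \emph{limit configuration} in $\Omega$ is a locally uniform limit of solutions along a sequence $\epsilon\to0$. For $a\in\rr^d$ we put
\[
|a|_1=\sum_j|a_j|,\qquad \widehat a_i=a_i-\sum_{j\ne i}a_j,
\]
and we call $a$ \emph{segregated} if its entries are non-negative and at most one of them is positive.

\begin{theor}[Lipschitz regularity]\label{thm:lip}
Let $u$ be a limit configuration in $B_1$. Put $K=1+n\Lambda/\lambda$ and $M=\sup_{B_{7/8}}|u|_1$. Then $M\le 8^n|B_1|^{-1/2}\|u\|_{L^2(B_1)}$ and
\begin{equation}\label{eq:lip}
|u(p)-u(q)|_1\le 8KM\,|p-q|\qquad\text{for all }p,q\in B_{3/4}.
\end{equation}
In particular, if $x_0\in\partial(\supp u_1)\cap B_{1/2}$ and $0<R\le\frac14$, then
\begin{enumerate}
\item $\sup_{B_R(x_0)}u_1\le CR$,
\item $\|u_1\|_{\mathrm{Lip}(B_R(x_0))}\le C$,
\end{enumerate}
with $C=9K\,8^n|B_1|^{-1/2}\|u\|_{L^2(B_1)}$.
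\end{theor}

Statements (1) and (2) are the main result of \cite{Q} (Theorem 2.5 in the arXiv version). There, as here, the ellipticity constants are fixed and enter $C$. The constant above is explicit, is linear in $\|u\|_{L^2}$, and does not depend on $d$.

Locally uniform convergence is the notion of limit used in \cite{Q}. The next theorem shows that it comes for free.

\begin{theor}[Compactness]\label{thm:compact}
Every locally uniformly bounded sequence of solutions in $\Omega$ with $\epsilon\to0$ has a locally uniformly convergent subsequence. Hence, if such a sequence converges to a continuous function almost everywhere or in distributions, it converges locally uniformly.
\end{theor}

\subsection{Background}

We quote two standard facts about a single equation.

\begin{prop}[{\cite[Proposition 4.10, Theorems 6.6 and 8.1]{CC}}]\label{prop:smooth}
Let $v$ be a continuous viscosity solution of $\Mm(v)=f$. If $f$ is continuous, then $v$ is locally H\"older continuous. If $f$ is locally H\"older continuous, then $v\in C^2$.
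\end{prop}

Applying the two statements in turn, we see that solutions of \eqref{eq:system} are $C^2$. This serves only to let us compute pointwise for fixed $\epsilon$, and no estimate is taken from it. The second fact is used only for Theorem \ref{thm:compact}.

\begin{prop}[{\cite[Theorem 9.20]{GT}, \cite[Theorem 4.8]{CC}}]\label{prop:localmax}
If $v$ is $C^2$ and $\Mp(v)\ge0$ in a neighborhood of $\overline{B_r(z)}$, then
\[
\sup_{B_{r/2}(z)}v\le C_0\fint_{B_r(z)}v^+,\qquad C_0=C_0(n,\lambda,\Lambda).
\]
\end{prop}

\section{The limit problem: two lemmas}\label{sec:lemmas}

The first lemma is known (see \cite{Q}); we include its proof.

\begin{lemma}\label{lem:basic}
The components of a solution are subharmonic, and
\begin{equation}\label{eq:subsuper}
\Mm(\widehat u_i^{\,\epsilon})\le0\le\Mm(u_i^\epsilon),\qquad i=1,\dots,d.
\end{equation}
A limit configuration is segregated at every point.
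\end{lemma}

\begin{proof}
By \eqref{eq:system} and \eqref{A1}, $\lambda\Delta u_i^\epsilon\ge\Mm(u_i^\epsilon)\ge0$. Since $\Mm(u_j^\epsilon)\ge u_i^\epsilon u_j^\epsilon/\epsilon$ for $j\ne i$, inequality \eqref{A2} gives
\[
\Mm(\widehat u_i^{\,\epsilon})\le\Mm(u_i^\epsilon)-\sum_{j\ne i}\Mm(u_j^\epsilon)\le0.
\]
Finally, for $j\ne i$ and $0\le\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:product}
0\le\int u_i^\epsilon u_j^\epsilon\,\zeta\le\epsilon\lambda\int\zeta\,\Delta u_i^\epsilon=\epsilon\lambda\int u_i^\epsilon\,\Delta\zeta .
\end{equation}
Letting $\epsilon\to0$ we obtain $u_iu_j=0$.
\end{proof}

The second lemma is the maximum principle for the distance.

\begin{lemma}\label{lem:distance}
Let $u,w$ be limit configurations in $\Omega$, and let $\psi\in C^2(\Omega)$ satisfy $\Mp(\psi)<0$. Then $|u-w|_1-\psi$ has no local maximum at a point where $u\ne w$.
\end{lemma}

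\begin{proof}
Suppose that $y$ is such a maximum point. Exchanging $u$ and $w$ if necessary, we have $u_i(y)>w_i(y)$ for some $i$. In a small closed ball $B$ centered at $y$ we then have $u_i>w_i\ge0$. By segregation, $u_j=0$ in $B$ for $j\ne i$, and so
\[
|u-w|_1=u_i-w_i+\sum_{j\ne i}w_j=u_i-\widehat w_i\qquad\text{in }B.
\]
Put $\varphi(x)=\psi(x)+|x-y|^4$. If $B$ is small enough, $y$ is the only maximum point of $u_i-\widehat w_i-\varphi$ in $B$.

Let $u^m\to u$ and $w^m\to w$ be the approximating solutions, and let $y_m$ maximize $u_i^m-\widehat w_i^{\,m}-\varphi$ over $B$. By uniform convergence $y_m\to y$. For large $m$ the point $y_m$ is therefore interior, and $D^2(u_i^m-\widehat w_i^{\,m})\le D^2\varphi$ at $y_m$. By \eqref{eq:subsuper} and \eqref{A3},
\[
0\le\Mm(u_i^m)-\Mm(\widehat w_i^{\,m})\le\Mp(u_i^m-\widehat w_i^{\,m})\le\Mp(\varphi)\qquad\text{at }y_m.
\]
The last term tends to $\Mp(\psi)(y)<0$, a contradiction.
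\end{proof}

\section{Lipschitz regularity across the free boundary: proof of Theorem \ref{thm:lip}}\label{sec:lip}

\begin{proof}
\underline{First step: the bound on $M$.}
By Lemma \ref{lem:basic}, $|u|_1=\sum_ju_j$ is subharmonic and coincides with the Euclidean norm of $u$. The mean value inequality on balls of radius $\frac18$ gives
\[
M\le 8^n|B_1|^{-1}\int_{B_1}|u|_1\le 8^n|B_1|^{-1/2}\|u\|_{L^2(B_1)}.
\]

\underline{Second step: reflection.}
Let $r=\frac18$ and $p,q\in B_{3/4}$. Inequality \eqref{eq:lip} is clear if $M=0$, if $p=q$, or if $|p-q|\ge2r$, so we exclude these cases. The closed ball of radius $r$ about $\frac12(p+q)$ lies in $B_{7/8}$. System \eqref{eq:system} is invariant under isometries of $\rr^n$, so we may choose coordinates in which this ball is $\overline{B_r}$ and
\[
p=te_n,\qquad q=-te_n,\qquad t=\tfrac12|p-q|<r.
\]
By the same invariance, $w(x',x_n)=u(x',-x_n)$ is a limit configuration in a neighborhood of $\overline{B_r}$.

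On the half ball $H=B_r\cap\{x_n>0\}$ consider
\[
\psi(x)=\frac{2M}{r^2}\Big(|x|^2+Kx_n(r-x_n)\Big).
\]
Its Hessian is $4Mr^{-2}\operatorname{diag}(1,\dots,1,-n\Lambda/\lambda)$, so
\[
\Mp(\psi)=4Mr^{-2}\big((n-1)\Lambda-n\Lambda\big)<0.
\]
Moreover $\psi\ge0$ in $\overline H$. On the flat part of $\partial H$ we have $u=w$, and on the spherical part $|u-w|_1\le2M\le\psi$. Hence a positive maximum of $|u-w|_1-\psi$ over $\overline H$ would be attained at an interior point where $u\ne w$, which Lemma \ref{lem:distance} forbids. Thus $|u-w|_1\le\psi$ in $H$. Since $w(p)=u(q)$ and $K\ge1$,
\[
|u(p)-u(q)|_1\le\frac{2M}{r^2}\big(t^2+Kt(r-t)\big)\le\frac{2KMt}{r}=8KM\,|p-q|.
\]

\underline{Third step: conclusion.}
If $x_0\in\partial(\supp u_1)\cap B_{1/2}$ and $R\le\frac14$, then $u_1(x_0)=0$ by continuity and $B_R(x_0)\subset B_{3/4}$. By \eqref{eq:lip}, $u_1\le8KMR$ in $B_R(x_0)$, and the Lipschitz norm of $u_1$ in this ball is at most $M+8KM\le9KM$. This proves (1) and (2).
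\end{proof}

\begin{remark}
Lemma \ref{lem:distance} also gives uniqueness. Let $\Omega\subset B_\rho$, and let $u,w\in C(\overline\Omega)$ be limit configurations that agree on $\partial\Omega$. The lemma shows that $|u-w|_1\le\delta(\rho^2-|x|^2)$ for every $\delta>0$, so $u=w$.
\end{remark}

\section{Compactness: proof of Theorem \ref{thm:compact}}\label{sec:compact}

\begin{proof}
Let $u^m$ be the sequence. Its components are non-negative, subharmonic and locally uniformly bounded, so they are bounded in $H^1_{\rm loc}$ by Caccioppoli's inequality. Along a subsequence, $u^m\to u$ in $L^2_{\rm loc}$, and \eqref{eq:product} shows that $u$ is segregated almost everywhere.

Each $u_j$ is subharmonic in distributions and locally bounded, and we take its upper semicontinuous subharmonic representative. For every $z\in\Omega$, the mean value inequality and upper semicontinuity give
\begin{equation}\label{eq:lebesgue}
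\fint_{B_r(z)}|u_j-u_j(z)|\le2\fint_{B_r(z)}\big(u_j-u_j(z)\big)^+\longrightarrow0\qquad\text{as }r\to0.
\end{equation}
The segregated vectors form a closed set, so it follows that $u(z)$ is segregated. Choose $i$ such that $u_j(z)=0$ for $j\ne i$, and put $t=u_i(z)$. Then
\[
|u^m-u(z)|_1=|u_i^m-t|+\sum_{j\ne i}u_j^m=\max\Big\{\sum_ju_j^m-t,\ \ t-\widehat u_i^{\,m}\Big\}.
\]
By Lemma \ref{lem:basic} and \eqref{A1}, both functions in the maximum satisfy $\Mp\ge0$. Applying Proposition \ref{prop:localmax} to each of them, we get
\[
\limsup_{m\to\infty}\ \sup_{B_{r/2}(z)}|u^m-u(z)|_1\le C_0\fint_{B_r(z)}|u-u(z)|_1 .
\]
By \eqref{eq:lebesgue}, the right-hand side tends to zero with $r$. So for each $\delta>0$, every point has a neighborhood in which $|u^m-u^l|_1\le\delta$ for all large $m$ and $l$. A finite covering shows that the subsequence is uniformly Cauchy on compact sets. The last assertion follows by applying this to every subsequence.
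\end{proof}

\appendix

\section{Pucci operators. Elementary inequalities}\label{app}

By definition, $\mathcal M^\pm$ are continuous, non-decreasing, and invariant under orthogonal conjugation, and $\Mp(X)=-\Mm(-X)$. For a diagonal matrix, $\Mp$ is $\Lambda$ times the sum of the positive entries plus $\lambda$ times the sum of the negative ones. We have also used
\begin{gather}
\Mm(X)\le\lambda\tr X\le\Mp(X),\label{A1}\\
\Mm\Big(X-\sum_jY_j\Big)\le\Mm(X)-\sum_j\Mm(Y_j),\label{A2}\\
\Mm(X)-\Mm(Y)\le\Mp(X-Y).\label{A3}
\end{gather}
Each follows by testing the definitions with one matrix $A$. Take $A=\lambda I$ for \eqref{A1}, a minimizer for $X$ for \eqref{A2}, and a minimizer for $Y$ for \eqref{A3}.

\end{document}
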